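# Continuous and discontinuous resetting transitions for first-passage residence times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how the mean of a first-passage functional depends on the resetting rate, for a particle that diffuses in a confining potential, resets to $x_R$ and is absorbed at the origin. We prove that the mean is unimodal for every potential if and only if the integrand of the functional is constant above $x_R$. The residence time above $x_R$ therefore always has a unique optimal rate. The residence time above any higher level can approximate an arbitrary positive continuous function of the rate. For the Ornstein–Uhlenbeck (OU) process we prove that each level $a<2x_R$ has exactly one critical stiffness. The transition is continuous with exponent $1$ for $a\le1.1x_R$, which establishes and extends a numerical finding of Dubey and Pal. For $1.97x_R\le a<2x_R$ it is discontinuous, although the trap is harmonic and there is only one target. We obtain the location and size of the jump as $a\to2x_R$.

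## 1. Introduction

First-passage functionals record what a trajectory accumulates before it reaches a target [1]. Stochastic resetting [2] can raise or lower their means, so one would like to know when it helps and at what rate. Consider the dynamics

$$
\frac{dx}{d\tau}=-V'(x)+\xi(\tau),\qquad \langle\xi(\tau)\xi(\tau')\rangle=2\delta(\tau-\tau').
$$

The potential is smooth on $[0,\infty)$, with $V(0)=0$. It is *confining*, meaning $\int_0^\infty e^{-V}dx<\infty$. The OU process has $V=kx^2/2$. The particle starts at $x_R>0$, returns there at rate $r$, and is absorbed at the origin at time $t_f$. We study

$$
M_U(r)=\Big\langle\int_0^{t_f}U[x(\tau)]\,d\tau\Big\rangle .
$$

Here $U\ge0$ is piecewise continuous, polynomially bounded and not almost everywhere zero. The choice $U=\theta(x-a)$ gives the mean residence time above the level $a$, denoted $R_a(r)$. Thus $R_0$ is the mean first-passage time. We say that resetting *helps* if $M_U(r)<M_U(0)$ for some $r>0$.

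Most earlier work concerns $R_0$. A small resetting rate lowers it when the coefficient of variation of the reset-free passage time satisfies $CV>1$ [3]. The vanishing of the optimal rate was studied in power-law traps [4] and described by a Landau expansion [5]. Such an expansion is local in $r$ and cannot exclude a deeper minimum at a larger rate. Jumps of the optimal rate have been found with two absorbing boundaries [5, 6], and with distributed or multiple resetting positions [7]. The one-target models examined in [6] showed no jump. Further optimization results for the OU passage time appear in [8].

Singh and Pal [9] computed first-passage functionals for free diffusion with resetting. The closest work to ours is that of Dubey and Pal [10], who obtained the mean local, residence and first-passage times for the OU process. By numerical minimization at $x_R=2.5$, they found that the optimal rate for $R_{x_R}$ vanishes continuously at $k^c\approx0.22624$, with a fitted exponent $\beta=1$. The corresponding value for $R_0$ was $0.1749$. They did not prove uniqueness of the optimum or of the critical point, or the value of $\beta$ for the residence time. Other potentials and levels were not treated.

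We prove the following.

**Result 1 (functionals with a unique optimum).**

(a) Let $U$ be constant on $(x_R,\infty)$. For every confining $V$, the mean $M_U$ has a unique minimizer $r^c\ge0$. It decreases strictly below $r^c$ and increases strictly above it. Resetting helps if and only if

$$
\Big\langle\int_0^{t_f}\tau\,U\,d\tau\Big\rangle_0>\langle t_f\rangle_0\,\Big\langle\int_0^{t_f}U\,d\tau\Big\rangle_0, \tag{1}
$$

where the subscript denotes the reset-free process.

(b) Let $U$ not be almost everywhere constant on $(x_R,\infty)$. Then, for some confining $V$, the mean has a local maximum at a positive rate. If $U(y_1)<U(y_2)$ at two continuity points with $x_R<y_1<y_2$, then $V$ can be chosen so that resetting helps although $M_U'(0)>0$.

**Result 2 (higher levels).** Fix $a>x_R$, $\epsilon>0$ and a positive continuous function $G$ on $[0,1]$ with $G(0)=1$. There are a confining $V$ and a rate $r_0>0$ such that

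$$
\sup_{0\le\rho\le1}\Big|\frac{R_a(r_0\rho)}{R_a(0)}-G(\rho)\Big|<\epsilon .
$$

**Result 3 (OU process).** Put $\alpha=a/x_R$.

(a) For each $0\le\alpha<2$ there is a finite $k^c(\alpha)>0$ such that resetting helps if and only if $k<k^c(\alpha)$. This threshold increases strictly with $\alpha$, and $1<k^c(1)x_R^2<3$. For $\alpha\ge2$ and every $k$, one has $R_a(r)\to0$ as $r\to\infty$.

(b) For $0\le\alpha\le1.1$ the optimal rate is unique and continuous in $k$. As $k\uparrow k^c$,

$$
r^c=C\,(k^c-k)+O\big((k^c-k)^2\big),\qquad C>0 .
$$

(c) For $1.97\le\alpha<2$ the optimal rate jumps from a positive value to zero at $k^c$. As $\alpha\uparrow2$, with $L=-\ln(2-\alpha)$,

$$
k^cx_R^2=4\,[L-\ln(2L)-1]+o(1),\qquad r^c\big|_{k\uparrow k^c}\sim\frac{4}{(2x_R-a)^2}. \tag{2}
$$

Section 2 gives a spectral form of $M_U$. Section 3 proves Result 1(a), and Section 4 proves Results 1(b) and 2. Section 5 treats the OU process, with two estimates deferred to the appendices.

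## 2. General formulation

Let $\psi_r$ solve $f''-V'f'=rf$ with $\psi_r(0)=0$ and $\psi_r'(0)=1$. Let $\varphi_r(x)=\langle e^{-rt_f}\rangle_0$ for a start at $x$, which solves the same equation. The Green function of the absorbed, reset-free process is [11]

$$
\psi_r(\min\{x,y\})\,\varphi_r(\max\{x,y\})\,e^{-V(y)} .
$$

Resetting cuts a trajectory into independent cycles, each ending in absorption with probability $\varphi_r(x_R)$. Wald's identity gives

$$
M_U(r)=\frac{\langle\int_0^{t_f}e^{-r\tau}U\,d\tau\rangle_0}{\langle e^{-rt_f}\rangle_0}
=\int_0^{x_R}U\psi_re^{-V}dy+\psi_r(x_R)\int_{x_R}^\infty U\chi_re^{-V}dy. \tag{3}
$$

Here $\chi_r(y)=\varphi_r(y)/\varphi_r(x_R)$ is the Laplace transform of the hitting time of $x_R$ from $y$.

We use two classical spectral representations, familiar from the theory of hitting times [12] and of Krein strings [13]. First, $\psi_r(y)$ is entire of order $1/2$ in $r$, and

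$$
\psi_r(y)=\psi_0(y)\prod_{n\ge1}\Big(1+\frac r{\lambda_n(y)}\Big), \tag{4}
$$

where $\lambda_n(y)>0$ are the Dirichlet eigenvalues of $-\partial^2+V'\partial$ on $(0,y)$. In particular, $\psi_r(y)$ is increasing and convex in $r$. The same is then true of the mean local time $e^{-V(x_R)}\psi_r(x_R)$, in every potential.

Second, let $\mathcal H$ be the corresponding Dirichlet operator on $(x_R,\infty)$, acting in $L^2(e^{-V}dx)$. The constant function $1$ lies in this space, and $\chi_r=1-r(\mathcal H+r)^{-1}1$. The spectral theorem gives

$$
S(r):=\int_{x_R}^\infty\chi_re^{-V}dy=\int_{(0,\infty)}\frac{\mu}{\mu+r}\,\sigma(d\mu), \tag{5}
$$

where $\sigma$ is the spectral measure of $1$.

## 3. Residence time above the resetting position

Write $R=R_{x_R}$ and $\lambda_n=\lambda_n(x_R)$. By (3), $R=\psi_r(x_R)S(r)$, so

$$
(\ln R)'=A-B,\qquad A=\sum_n\frac1{r+\lambda_n},\qquad B=-\frac{S'}S .
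$$

The Cauchy–Schwarz inequality applied to (5) gives $SS''\ge2S'^2$, that is,

$$
-B'\ge B^2 . \tag{6}
$$

The sum defining $A$ has more than one term, so $-A'<A^2$. Hence $(\ln R)''>B^2-A^2$. Wherever $R'\le0$ we have $A\le B$, and therefore $R''>0$.

Now let $U$ equal a constant $c$ above $x_R$. Then $M_U=cR+Q$, where $Q$ is the first integral on the right of (3). By (4), $Q'\ge0$ and $Q''\ge0$. If $c=0$, then $M_U'>0$ everywhere. If $c>0$, then $M_U'\le0$ forces $R'\le0$. In both cases

$$
M_U'(r)\le0\quad\Longrightarrow\quad M_U''(r)>0 . \tag{7}
$$

This also holds at $r=0$ when $S''(0)$ is finite, as it is for the OU process.

Suppose $M_U'(r_1)\le0$ for some $r_1>0$. By (7), $M_U'$ is negative and increasing on $(0,r_1)$, so $M_U'(0^+)<0$. Thus $M_U'$ has at most one positive zero, and it has none if $M_U'(0^+)\ge0$.

Moreover, $M_U\to\infty$ as $r\to\infty$, because (4) grows faster than any power of $r$ while $S(r)\ge S(1)/(1+r)$. Differentiating the first expression in (3) shows that $M_U'(0^+)<0$ is equivalent to (1). This proves Result 1(a).

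The small-rate test (1) is the analogue of $CV>1$, to which it reduces for $U=1$. Implication (7) is what makes it necessary as well as sufficient.

For the residence time, (1) is the inequality $A(0)<B(0)$. Now $A(0)$ is the trace of the Dirichlet Green function on $(0,x_R)$, and $B(0)$ is the mean hitting time of $x_R$ from the Boltzmann law above it. With $\psi_0(x)=\int_0^xe^Vdy$ and $Z(x)=\int_x^\infty e^{-V}dy$, resetting therefore helps if and only if

$$
\int_0^{x_R}e^{-V}\psi_0\Big(1-\frac{\psi_0}{\psi_0(x_R)}\Big)dx<\frac1{Z(x_R)}\int_{x_R}^\infty e^VZ^2\,dx . \tag{8}
$$

## 4. Functionals that vary above the resetting position

### 4.1 Chains of wells

We use deep wells and high barriers to reduce the diffusion to a finite chain. This is the usual Kramers limit, and the chain is a Stieltjes string [13].

Choose $\ell>x_R$ and finitely many disjoint closed intervals in $(0,\ell)$ that avoid $x_R$. Each interval $I$ is either a *well* of mass $m$ or a *barrier* of resistance $\gamma$. Define $V_N$ as follows:

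- On a well, $e^{-V_N}=Nm/|I|$.
- On a barrier, $e^{V_N}=N\gamma/|I|$.
- Elsewhere on $[0,\ell]$, $V_N=0$. The steps are smoothed monotonically over widths $N^{-2}$.
- Beyond $\ell$, $V_N$ is a fixed smooth function that vanishes near $\ell$ and equals $x^2$ at large $x$.

Put $r=\rho/N^2$ and $h=Ne^{-V_N}f'$. The equation for $f$ becomes

$$
f'=N^{-1}e^{V_N}h,\qquad h'=\rho\,N^{-1}e^{-V_N}f .
$$

As $N\to\infty$, the two coefficients converge in $L^1(0,\ell)$ to functions supported on the barriers and on the wells, respectively.

The solution $\psi_r/N$ starts at $x=0$ from $(f,h)=(0,1)$. For $\chi_r$ we have

$$
\frac{h(\ell)}{f(\ell)}=-\frac\rho N\int_\ell^\infty\frac{\chi_r(y)}{\chi_r(\ell)}\,e^{-V_N}dy\longrightarrow0 .
$$

The last integral is an $N$-independent function of $r$ that is smooth at $0$. By Gronwall's inequality, the solutions and their $\rho$-derivatives converge uniformly for bounded $\rho$.

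Following $\psi$ rightwards and $\chi$ leftwards, the limiting rules are

$$
\text{well: }\ |h|\mapsto|h|+\rho mf,\qquad\text{barrier: }\ f\mapsto f+\gamma|h| . \tag{9}
$$

The region $x>\ell$ contributes $O(1/N)$ to $N^{-2}M_U$. Hence $N^{-2}M_U(\rho/N^2)$ converges, together with its derivative, to

$$
M^\infty(\rho)=\sum_{\text{wells below }x_R}\bar U_jm_j\psi_j+\psi(x_R)\sum_{\text{wells above }x_R}\bar U_jm_j\chi_j . \tag{10}
$$

Here $\bar U_j$ is the average of $U$ over well $j$, and $\psi_j,\chi_j$ are the limiting values there.

### 4.2 Loss of unimodality

Take continuity points $x_R<y_1<y_2$ with $U_1=U(y_1)\ne U_2=U(y_2)$. Below $x_R$, place a unit barrier, a well of mass $2/\lambda$ and another unit barrier. Then $\psi(x_R)=2(1+\rho/\lambda)$, and the first sum in (10) does not depend on $\rho$.

Above $x_R$, place a barrier of resistance $1/\eta$, followed by three unit wells separated by unit barriers. Put the first two wells near $y_1$ and the third near $y_2$. Their averages can be made arbitrarily close to $U_1,U_1,U_2$. We may compute with these values, since only finitely many strict inequalities will be needed.

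From right to left, (9) gives the well values $1$, $1+\rho$ and $1+3\rho+\rho^2$. Their sum is $\Pi=(\rho+1)(\rho+3)$. Hence $M^\infty=\text{const}+(2\eta/\lambda)Y$, where

$$
Y(\rho)=\frac{(\rho+\lambda)(U_1\Pi+U_2-U_1)}{\rho\Pi+\eta(1+3\rho+\rho^2)} .
$$

If $U_2>U_1$, choose $\lambda=\vartheta\eta/3$ with $3U_1/(2U_1+U_2)<\vartheta<1$. Then $Y(0)=\vartheta(2U_1+U_2)/3$ exceeds $Y(\infty)=U_1$. On the other hand,

$$
\frac{Y'(0)}{Y(0)}=\frac3\eta\Big(\frac1\vartheta-1\Big)+\frac{4U_1}{2U_1+U_2}-3>0
$$

for small $\eta$. The mean first rises and later falls below its initial value.

If $U_2<U_1$, let $\eta\to0$. For $\rho>0$,

$$
Y\to\Big(1+\frac\lambda\rho\Big)\Big(U_1-\frac{U_1-U_2}{\Pi}\Big).
$$

For small $\lambda$, this limit is below $U_1$ at $\rho=1$, and it approaches $U_1$ from above as $\rho\to\infty$. There are thus three rates at which the middle value exceeds the outer two.

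In both cases the strict inequalities persist for small $\eta$ and large $N$. This proves Result 1(b).

### 4.3 Residence time above a higher level

Fix positive numbers $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_n$. Starting from the origin, place a unit barrier and then $n$ pairs, all below $x_R$. The $j$th pair is a well of mass $\delta^{-j}$ followed by a barrier of resistance $\delta^j/\lambda_j$.

By induction in (9), $|h|=\delta^{-j}(\rho f+O(\delta))$ after the $j$th well. The $j$th pair therefore multiplies $f$ by $1+\rho/\lambda_j+O(\delta)$.

Above $x_R$, place $n$ such pairs from right to left, with $\mu_j$ in place of $\lambda_j$. Let only the rightmost well lie above $a$, and put the others below $a$. As $\delta\to0$, (10) gives

$$
\frac{M^\infty(\rho)}{M^\infty(0)}\longrightarrow\prod_{j=1}^n\frac{1+\rho/\lambda_j}{1+\rho/\mu_j} \tag{11}
$$

uniformly on $[0,1]$.

The logarithms of the products (11) form an additive group. For $t>0$ and any real $c$, its uniform closure contains

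$$
\lim_{n\to\infty}n\ln\frac{1+\rho/t}{1+\rho/(t+c/n)}=\frac{c\,\rho}{t(t+\rho)} .
$$

The closure therefore contains the closed linear span of the functions $\rho/(t+\rho)$. Differentiating in $t$ shows that this span contains $\rho/(1+\rho)^j$ for all $j\ge1$. By the Weierstrass theorem in the variable $1/(1+\rho)$, it contains every continuous function vanishing at $0$, including $\ln G$. This proves Result 2.

In particular, for any $a>x_R$, there can be arbitrarily many locally optimal rates.

## 5. Resetting transition for the OU process

### 5.1 Slope of the residence time

Measure lengths in units of $k^{-1/2}$ and times in units of $1/k$. Put

$$
z=\sqrt k\,x_R,\qquad b=\alpha z,\qquad\nu=r/k .
$$

For $\nu>0$ we have $\varphi_\nu(x)=H_\nu(x)/H_\nu(0)$, where

$$
H_\nu(x)=\int_0^\infty t^{\nu-1}e^{-t^2/2-xt}\,dt .
$$

Define

$$
u_\nu=-\frac{\varphi_\nu'}{\varphi_\nu}=\frac{H_{\nu+1}}{H_\nu},\qquad p_\nu=u_\nu+\frac x2,\qquad J_\nu=\partial_\nu u_\nu,\qquad g_\nu=e^{-x^2/4}\psi_\nu ,
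$$

with $u_0=0$. Integration by parts gives $u_\nu(x+u_{\nu+1})=\nu$ and $H_1(x+u_1)=1$. Both $g_\nu$ and $e^{-x^2/4}\varphi_\nu$ solve

$$
f''=(\nu+W)f,\qquad W=\frac{x^2}4-\frac12 .
$$

Appendix A shows that $J_\nu(x)$ decreases in both $x$ and $\nu$, and that

$$
\nu+W\le p_\nu^2\le\nu+\frac{x^2}4,\qquad\frac1{\sqrt{4\nu+x^2+2}}\le J_\nu\le\frac1{2p_\nu}. \tag{12}
$$

The min–max principle gives $n^2\pi^2/z^2-\frac12\le\lambda_n\le n^2\pi^2/z^2+W(z)$. Summing over $n$, for any $\kappa>0$ with $\kappa^2\ge\nu+W(z)$,

$$
A\ge\frac z{2\kappa}\Big(\coth\kappa z-\frac1{\kappa z}\Big). \tag{13}
$$

Let $\alpha\ge1$. Since $\int_b^\infty\varphi_\nu e^{-y^2/2}dy=-e^{-b^2/2}\varphi_\nu'(b)/\nu$, formula (3) yields $R_a=e^{-b^2/2}\psi_\nu(z)H_{\nu+1}(b)/[\nu H_\nu(z)]$. The recurrence for $u_\nu$ gives two useful forms:

$$
R_a=\frac{e^{-b^2/2}\,\psi_\nu(z)\,e^{-\int_z^bu_{\nu+1}}}{z+u_{\nu+1}(z)}
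=\frac{e^{-b^2/4}\,g_\nu(z)\,e^{-\int_z^bp_\nu}}{b/2+p_{\nu+1}(b)} . \tag{14}
$$

From the first form, the logarithmic slope $F(\nu;z,\alpha)=\partial_\nu\ln R_a$ is

$$
F=A-B-K,\qquad B=\frac{J_{\nu+1}(z)}{z/2+p_{\nu+1}(z)},\qquad K=\int_z^bJ_{\nu+1}\,dy . \tag{15}
$$

It decreases strictly with $\alpha$. We also write $\Lambda(\nu)=\ln[R_a(\nu)/R_a(0)]=\int_0^\nu F\,d\nu'$.

Set $p=p_{\nu+1}(z)$, $t=pz$ and $s=t+z^2/2$. Because $J_{\nu+1}$ decreases in $y$, we have $K\le(\alpha-1)sB$. Combining this with (12), and with (13) at $\kappa=p$, gives

$$
F\ge\frac z{2p}\Big[\coth t-\frac1t-\frac1s-(\alpha-1)\Big]\ge\frac{(2-\alpha)z}{2p}-\frac1{p^2}. \tag{16}
$$

Thus, for $\alpha<2$, $F>0$ at large $\nu$, locally uniformly in $z$.

The main estimate, also proved in Appendix A, concerns the dependence on the stiffness. For $1\le\alpha\le2$ and $\nu\ge0$,

$$
\partial_zF>0\quad(z\ge1),\qquad\partial_zF\ge\frac{z^2}{3(\nu+\frac12+z^2)^{3/2}}\quad(z\ge2). \tag{17}
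$$

For $\alpha=1$, the inequality $\partial_zF>0$ holds at every $z>0$.

Apply (16) at $z=1$ and integrate (17). For $z\ge2$ this gives

$$
F\ge\frac{2-\alpha}{2\sqrt{\nu+2}}-\frac2{1+\nu}+\frac13\int_2^z\frac{y^2\,dy}{(\nu+\frac12+y^2)^{3/2}} . \tag{18}
$$

### 5.2 Critical stiffness

Let $1\le\alpha<2$. If $z\le1$, the eigenvalue bounds, (12) and (15) give

$$
A(0)\le\sum_n\frac1{n^2\pi^2-\frac12}<0.18,\qquad B(0)\ge\frac1{\sqrt{(z^2+6)(z^2+2)}}>0.21 .
$$

Hence $F(0)<0$, and resetting helps.

For $z\ge1$, (17) shows that $\Lambda(\nu)$ increases strictly with $z$ at each $\nu>0$. For large $z$, (18) gives $F>0$ at every $\nu$. Indeed, its first two terms have a positive sum outside a bounded interval of $\nu$, and the integral diverges uniformly on that interval as $z\to\infty$.

The set of $z$ for which resetting helps is open. It is therefore an interval $(0,z_c)$ with $1<z_c<\infty$, and $k^c=z_c^2/x_R^2$.

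As $z\uparrow z_c$, the minimizers stay bounded by (16). Passing to a limit, at $z_c$ either $F(0)\le0$ or $\Lambda(\nu)\le0$ for some $\nu>0$. Increasing $\alpha$ makes the relevant inequality strict. Thus $z_c$ increases strictly with $\alpha$.

At $z=\sqrt3$, the polynomial $x^3-3x$ is the Dirichlet ground state on both $(0,z)$ and $(z,\infty)$, with eigenvalue $3$. Hence $A(0)>1/3\ge B(0)$, and Result 1(a) gives $z_c(1)^2<3$. The number $z_c(1)$ is the unique root of the equation obtained from (8) by setting its two sides equal. The value reported in [10] corresponds to $z_c(1)^2\approx1.414$.

Appendix B treats $\alpha<1$. Monotonicity in $\alpha$ then accounts for the ordering $0.1749<0.22624$ observed in [10].

Finally, Sturm comparison places $g_\nu(z)$ between the values of $\sinh(\kappa z)/\kappa$ at $\kappa^2=\nu-\frac12$ and at $\kappa^2=\nu+W(z)$. Together with (12) and (14), this gives

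$$
R_a(\nu)=\frac{e^{-b^2/4}}{2\nu}\,e^{(2z-b)\sqrt\nu}\,[1+o(1)] \tag{19}
$$

as $\nu\to\infty$. For $\alpha\ge2$ this tends to zero, which completes Result 3(a).

The same bounds show that, for large $z$, the relative error in (19) is $O(1/z)$ uniformly in $1\le\alpha\le2$ and $\nu\ge z^8$.

### 5.3 Continuous transition

For $\alpha\le1$, implication (7) applies. We now show that, for $1\le\alpha\le1.1$ and all $z>0$, $\nu\ge0$,

$$
F\le0\quad\Longrightarrow\quad\partial_\nu F>0 . \tag{20}
$$

Put $w=z^2/2$, so that $s=t+w$. By (12), $t^2\ge w+w^2$. If $s\ge3$, this forces $t\ge12/7$, and then

$$
\coth t-\frac1t>0.48>\frac1s+0.1 .
$$

By (16), $F\le0$ therefore requires $s<3$. It follows that $w<9/7$ and $A\le B+K\le1.3B$.

For $n\ge2$, the eigenvalue bounds now give

$$
\frac{\nu+\lambda_1}{\nu+\lambda_n}\ge\frac{\pi^2-9/7}{n^2\pi^2+0.37}\ge\frac{0.86}{n^2}.
$$

These ratios sum to more than $1/2$, so the largest term of $A$ is at most $2A/3$. If that term is at most $A/2$, the squares of the terms sum to at most $A^2/2$. Otherwise they sum to at most $(2A/3)^2+(A/3)^2$. In either case $-\partial_\nu A\le5A^2/9$.

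Using (6) and $\partial_\nu K\le0$, we obtain

$$
\partial_\nu F\ge B^2-\tfrac59(1.3B)^2>0,
$$

which is (20).

As in Section 3, the optimum is therefore unique for $0\le\alpha\le1.1$, and $z_c$ is the zero of $\partial_\nu R_a|_{\nu=0}$. The function $R_a$ is analytic in $(\nu,z)$ near $(0,z_c)$. At that point $\partial_\nu^2R_a>0$ by (7) or (20), and $\partial_z\partial_\nu R_a>0$ by (17) or Appendix B. The implicit function theorem gives

$$
r^c=\frac{z_c}2\,\frac{\partial_z\partial_\nu R_a}{\partial_\nu^2R_a}\bigg|_{(0,z_c)}(k^c-k)+O\big((k^c-k)^2\big).
$$

The same theorem gives continuity wherever $r^c>0$. This proves Result 3(b), and in particular $\beta=1$.

### 5.4 Discontinuous transition

We show that at $z=\sqrt6$ small rates are harmful while a large rate helps. Note that $W(\sqrt6)=1$.

The second form in (14) gives

$$
F(0)=A(0)-\int_z^bJ_0\,dy-\frac{J_1(b)}{b/2+p_1(b)} .
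$$

By (12), $J_0(y)\le1/y$ and the last term is at most $1/b^2$. Using (13) with $\kappa=1$,

$$
F(0;\sqrt6,2)\ge\frac{\sqrt6\coth\sqrt6-1}2-\ln2-\frac1{24}>0.743-0.735>0 .
$$

By monotonicity, $F(0;z,\alpha)>0$ for all $z\ge\sqrt6$ and $1\le\alpha\le2$.

Next take $z=\sqrt6$, $\alpha=1.97$ and $\kappa=\sqrt{\nu+1}$. From (12), (14) and $g_\nu(z)\le e^{\kappa z}/(2\kappa)$,

$$
R_a(\nu)\le\frac{e^{-b^2/4+(2z-b)\kappa}}{2\kappa^2}.
$$

The first six terms of $\psi_0(z)/z=\sum_n3^n/[n!(2n+1)]$ sum to more than $4$. Hence

$$
R_a(0)=\psi_0(z)\,e^{-b^2/2}H_1(b)\ge\frac{4z\,e^{-b^2/2}}{\sqrt{b^2+2}} .
$$

Choosing $\kappa=2/(2z-b)$ gives

$$
\frac{R_a(\nu)}{R_a(0)}\le\frac{(0.03)^2z}{32}\sqrt{b^2+2}\;e^{2+b^2/4}<0.87 .
$$

Therefore $z_c(\alpha)>\sqrt6$ for $1.97\le\alpha<2$, and so $F(0;z_c,\alpha)>0$.

By continuity, $F>0$ on a fixed interval $0\le\nu\le\delta$ for all $z$ near $z_c$. Just below $z_c$ resetting helps, so every minimizer exceeds $\delta$. Above $z_c$ the only minimizer is zero. The optimal rate thus jumps, and the small-rate test (1) does not detect the transition.

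To derive (2), put $\varepsilon=2-\alpha$. We first show that $\Lambda>0$ on $(0,z^8]$ for large $z$, uniformly in $\alpha\in[1,2]$.

For $z\ge4$ and $\nu\le z^2$, the last term of (18) exceeds an absolute constant $c>0$. Hence

$$
\Lambda(\nu)\ge c\min\{\nu,z^2\}-2\ln(1+\nu).
$$

This is positive on $[\nu_0,z^8]$ for a fixed $\nu_0$ and all large $z$. On $[0,\nu_0]$, (18) gives $F>0$ for large $z$.

For $\nu\ge z^8$, combine (19) with $R_a(0)=e^{(z^2-b^2)/2}[1+O(z^{-2})]/(zb)$. This gives

$$
\frac{R_a(\nu)}{R_a(0)}=\frac{zb}2\,e^{b^2/4-z^2/2}\,\frac{e^{\varepsilon z\sqrt\nu}}\nu\,[1+O(1/z)] .
$$

Let $\varepsilon\to0$ with $\sqrt L\le z\le3\sqrt L$. The factor $e^{\varepsilon z\sqrt\nu}/\nu$ has its unique minimum at $\sqrt\nu=2/(\varepsilon z)$, which lies in the range $\nu\ge z^8$. The minimum ratio over that range is

$$
\frac{e^2}4\,\varepsilon^2z^4e^{z^2/2}\,[1+o(1)] . \tag{21}
$$

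It is below $1$ at $z=\sqrt L$ and above $1$ at $z=3\sqrt L$. Hence $z_c$ lies between these values, and (21) tends to $1$ at $z_c$. Taking logarithms,

$$
z_c^2+4\ln z_c^2=4L+4\ln2-4+o(1),
$$

which yields the first formula in (2). Every minimizer just below $z_c$ satisfies $\varepsilon z\sqrt\nu\to2$, which yields the second. This proves Result 3(c).

Formula (19) explains the jump. Frequent resetting delays absorption by a factor $e^{x_R\sqrt r}$ and suppresses excursions to $a$ by a factor $e^{-(a-x_R)\sqrt r}$. Near $a=2x_R$ these almost cancel. The remaining factor $1/r$ then produces a deep minimum far from $r=0$.

## 6. Conclusion

The continuous transition found in [10] reflects a property of every confining potential: a functional whose integrand is constant above the resetting position has a unique optimal rate, and a small-rate test decides whether resetting helps. No larger class of the integrands considered here is unimodal in every potential. Once the level is raised above $x_R$, the residence time can take essentially any shape as a function of the rate.

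In the harmonic trap, every level below $2x_R$ has a single critical stiffness, but the order of the transition depends on the level. The constants $1.1$ and $1.97$ come from our estimates and are not optimized. We have not determined the order between them, nor whether it changes at a single tricritical level. Non-exponential resetting and starting points other than $x_R$ also remain to be studied.

## Appendix A. Estimates for the OU process

Bounds of the type given for $p_\nu$ in (12) are known [14]. We include a short derivation.

Cauchy–Schwarz gives $H_{\nu+1}^2\le H_\nu H_{\nu+2}$, so $u_\nu\le u_{\nu+1}$. Then $u_\nu(x+u_\nu)\le\nu$, which is $p_\nu^2\le\nu+x^2/4$.

For $f=e^{-x^2/4}\varphi_\nu$, the quantity $f'^2-(\nu+W)f^2$ has derivative $-W'f^2\le0$ and vanishes at infinity. Hence $p_\nu^2\ge\nu+W$ and $p_\nu'=p_\nu^2-\nu-W\ge0$.

Differentiating this Riccati equation in $\nu$ gives $J_\nu'=2p_\nu J_\nu-1$, with

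$$
J_\nu(x)=\int_x^\infty\frac{f(y)^2}{f(x)^2}\,dy=\int_x^\infty e^{-2\int_x^yp_\nu}\,dy .
$$

Since $p_\nu$ increases in $x$, we get $J_\nu\le1/(2p_\nu)$, and so $J_\nu'\le0$. Since $\partial_\nu p_\nu=J_\nu>0$, the function $J_\nu$ decreases strictly in $\nu$.

For the lower bound, $p_\nu(x+y)\le\sqrt{\nu+x^2/4}+y/2$ gives $J_\nu(x)\ge H_1(\sqrt{4\nu+x^2})$. Also

$$
\frac1{H_1(y)}=\frac y2+p_1(y)\le\frac y2+\sqrt{1+\frac{y^2}4}\le\sqrt{y^2+2}.
$$

This completes (12).

We turn to (17). Differentiating $\ln R_a$ in $z$ and $\nu$ at fixed $\alpha$ gives

$$
\partial_zF=I+J_\nu(z)-\alpha J_{\nu+1}(\alpha z),\qquad I=\partial_\nu\frac{g_\nu'(z)}{g_\nu(z)}=\int_0^z\frac{g_\nu(x)^2}{g_\nu(z)^2}\,dx .
$$

For $\alpha=1$ this is positive at every $z$, because $J_\nu>J_{\nu+1}$.

Now let $z\ge1$ and $1\le\alpha\le2$. Put $\kappa^2=\nu+\frac12+z^2/4$ and $y=2\kappa z>1$. By (12),

$$
J_\nu(z)\ge\frac1{2\kappa},\qquad\alpha J_{\nu+1}(\alpha z)\le\frac1{\sqrt{\kappa^2+3z^2/4}} .
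$$

Since $\nu+W\le\kappa^2$ on $[0,z]$, Sturm comparison gives $g_\nu(x)/g_\nu(z)\ge\sinh\kappa x/\sinh\kappa z$. Integrating,

$$
I+J_\nu(z)\ge\frac1\kappa\Big[1-\frac{e^{-y}-1+y}{2(\cosh y-1)}\Big].
$$

We claim that

$$
\frac{e^{-y}-1+y}{2(\cosh y-1)}<\frac1{\frac32+\frac23y^2}\le1-\frac y{\sqrt{y^2+3}} . \tag{A.1}
$$

The second inequality follows from $y\sqrt{y^2+3}\le y^2+\frac32$.

For the first, the function $3y^2-(6+2y)(e^{-y}-1+y)$ vanishes at $0$ together with its derivative. Its second derivative is $2-2(1+y)e^{-y}\ge0$. Hence $e^{-y}-1+y\le3y^2/(6+2y)$. Also $2(\cosh y-1)\ge y^2(1+y^2/12+y^4/360)$. It remains to check that

$$
\frac12+\frac{2y}3+\frac{y^3}{18}+\frac{y^4}{180}+\frac{y^5}{540}>\frac{y^2}2 .
$$

For $y\ge1$, the last two terms on the left sum to at least $y^4/135$. The arithmetic–geometric mean inequality then bounds the left side below by $(2/\sqrt{27}+2/\sqrt{270})y^2>0.506y^2$. This proves (A.1).

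Consequently,

$$
\partial_zF>\frac1{\sqrt{\kappa^2+3/(4z^2)}}-\frac1{\sqrt{\kappa^2+3z^2/4}}\ge\frac38\,\frac{z^2-z^{-2}}{(\nu+\frac12+z^2)^{3/2}},
$$

which gives both parts of (17).

## Appendix B. Levels below the resetting position

For $\alpha<1$, formula (3) gives $R_a=R+\int_b^z\psi_\nu e^{-y^2/2}dy$. Put $d(y)=e^{-y^2/2}\psi_0(y)$, and let $A_0(y)$ be the value of $A(0)$ for the interval $(0,y)$. Then

$$
\frac{\partial_\nu R_a(0)}{R(0)}=F(0;z,1)+\frac z{H_1(z)}\int_\alpha^1A_0(\theta z)\,\frac{d(\theta z)}{d(z)}\,d\theta . \tag{B.1}
$$

The right side is negative for small $z$, since the last term tends to zero. It is positive for $z\ge\sqrt3$ by Section 5.2.

We show that it has a positive derivative on $(0,\sqrt3]$. The first term does by Appendix A. The functions $z/H_1(z)$ and $A_0$ increase. The ratio $d(\theta z)/d(z)$ increases provided that $yd'(y)/d(y)$ decreases for $y^2\le3$.

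With $v=y^2$,

$$
\frac{y\,d'(y)}{d(y)}=\frac1{E(v)}-v,\qquad E(v)=\int_0^1e^{-(1-q^2)v/2}\,dq .
$$

Chebyshev's integral inequality gives $-E'\le E/3$, and Jensen's inequality gives $E\ge e^{-v/3}$. The derivative of $1/E-v$ is therefore at most $e^{v/3}/3-1$, which is negative for $v\le3$.

Thus (B.1) has exactly one zero in $z$, and it is simple. By Result 1(a), this zero is $z_c(\alpha)$. Since (B.1) decreases strictly with $\alpha$, the zero increases strictly with $\alpha$ on $[0,1]$.
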